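\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ques}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}
\title[Toric manifold bundles over $\C P^1$]{Cohomological rigidity up to finite order of toric manifold bundles over $\C P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a circle in the torus of a projective toric manifold of complex dimension $n\neq 4,5$ has finite order in the fundamental group of the diffeomorphism group exactly when it is generated by a mass linear function. In these dimensions this settles the smooth form of a question of McDuff. The same holds up to pseudo-isotopy for every $n$, and in the Hamiltonian group for generalized Bott manifolds with small fibers.
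\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A \emph{toric loop} on a projective toric manifold $M$ is a homomorphism $\Lambda_H\colon S^1\to T$ to the compact torus of $M$, viewed as a loop of diffeomorphisms. Its generator $H$ is an element of the lattice $N=\pi_1(T)$. Taking $\Lambda_H$ as a clutching function, we obtain a bundle
\begin{equation}\label{eq:bundle}
M\longrightarrow M_H\longrightarrow \C P^1
\end{equation}
whose total space is again a projective toric manifold. For $M=\C P^1$ these are the Hirzebruch surfaces. The loop $\Lambda_H$ has finite order in $\pi_1\Diff(M)$ if and only if $M_{kH}$ is trivial as a smooth bundle for some $k\geq1$.

The generator $H$ is also a linear function on the moment polytope of $M$. McDuff and Tolman \cite{MT1} call it \emph{mass linear} if its value at the center of mass depends linearly on the positions of the facets. Here we determine which toric loops have finite order, and find that the cohomology of $M_H$ as an $H^*(\C P^1)$-algebra decides the matter. Our main result is as follows.

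\begin{theo}\label{theo:main}
Let $M$ be a projective toric manifold of complex dimension $n\neq4,5$, and let $H\in N$. The following are equivalent.
\begin{enumerate}
\item $H$ is mass linear.
\item $H^*(M_H;\Q)\cong H^*(\C P^1\times M;\Q)$ as graded $H^*(\C P^1;\Q)$-algebras.
\item $\Lambda_H$ has finite order in $\pi_1\Diff(M)$.
\end{enumerate}
\end{theo}

The equivalence of (1) and (2) is due to McDuff \cite{McD}, and (3) clearly implies (2). What we prove is that (2) implies (3). A weaker conclusion holds in every dimension.

\begin{theo}\label{theo:pseudo}
Let $M$ be any projective toric manifold and let $H\in N$. Then $H$ is mass linear if and only if, for some $k\geq1$, the diffeomorphism $(z,p)\mapsto(z,\Lambda_{kH}(z)p)$ of $S^1\times M$ extends to a diffeomorphism of $D^2\times M$. In that case $M_{kH}$ is diffeomorphic to $\C P^1\times M$.
\end{theo}

The motivation comes from symplectic topology. Let $\omega$ be a toric K\"ahler form on $M$. If $\Lambda_H$ has finite order in $\pi_1\Ham(M,\omega)$, then $H$ is mass linear \cite[Proposition 1.22]{MT1}. The converse is raised in \cite[Section 1]{McD}.

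\begin{ques}[McDuff]\label{ques}
If $H$ is mass linear, does some nonzero multiple of $\Lambda_H$ contract in $\Ham(M,\omega)$?
\end{ques}

The answer is yes for the \emph{inessential} functions of \cite{MT1}, which are those whose loops have finite order in the isometry group. The remaining, \emph{essential}, mass linear functions first occur for $n=3$. They are classified for $n=3$ in \cite{MT1} and for $n=4$ in \cite{MT2}. Further obstructions to contracting a toric loop were found by Shelukhin \cite{She}; they vanish on mass linear functions for $n\leq4$ \cite{MT2}. Related computations are in \cite{Vina}. For arbitrary $M$, the strongest published result toward Question \ref{ques} that we know is McDuff's cohomological theorem above. Cohomology alone does not determine even the homotopy type of a toric manifold \cite{FGIL}, although it does determine Bott manifolds up to diffeomorphism \cite{CHJ}.

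Theorem \ref{theo:main} answers Question \ref{ques} with $\Diff$ in place of $\Ham$, for $n\neq4,5$. We do not settle the Hamiltonian question in general. We do answer it for one family, in all dimensions and for suitable K\"ahler classes.

\begin{theo}\label{theo:Bott}
Every generalized Bott manifold $M$ has a toric K\"ahler form $\omega$ for which $\Lambda_H$ has finite order in $\pi_1\Ham(M,\omega)$ for all mass linear $H\in N$. One may take any class in which each stage of the tower is small enough relative to the stages below it.
\end{theo}

Our plan resembles that of Ishida \cite{Ish}, who showed that Hirzebruch surface bundles in Bott towers are determined by their cohomology as algebras over that of the base. He writes an algebra isomorphism in terms of degree two generators shifted by classes from the base. He then deduces from the monomial relations that certain decomposable vector bundles have equal Chern classes, and uses this to construct a bundle isomorphism. We adapt this argument to generalized Bott manifolds in Section \ref{sec:Bott}. With an arbitrary toric fiber, we obtain equality of Pontrjagin classes. (For Bott manifolds, invariance of Pontrjagin classes is proved in \cite{CMM}.) Explicit diffeomorphisms of the fiber are no longer available, so for the last step we use rational homotopy theory and surgery as in \cite{Sul}, and concordance theory as in \cite{BL}. This leaves an obstruction in a quotient of $\Lambda^2H_2(M;\Q)$. It vanishes because complex conjugation reverses every toric loop but acts trivially on this group.

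Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:alg} we show that an algebra isomorphism as in Theorem \ref{theo:main} preserves Pontrjagin classes. Section \ref{sec:realizing} realizes it up to pseudo-isotopy and proves Theorem \ref{theo:pseudo}. Section \ref{sec:conj} passes from pseudo-isotopy to isotopy for $n\geq6$. Section \ref{sec:Bott} treats generalized Bott manifolds and completes the proofs of Theorems \ref{theo:Bott} and \ref{theo:main}.

From now on, homology and cohomology have rational coefficients.

\section{Preliminaries}\label{sec:prelim}
We first fix the toric notation; see \cite{CLS} for the facts used. Let $v_1,\dots,v_m\in N$ be the primitive ray generators of the fan of $M$. Let $K$ be the set of those $I\subset\{1,\dots,m\}$ for which the $v_i$, $i\in I$, span a cone of the fan. Write $x_i\in H^2(M)$ for the class of the $i$-th invariant divisor, and put $x_I=\prod_{i\in I}x_i$. The classes $x_I$ with $I\in K$ span $H^*(M)$. Every projective toric manifold is simply connected, has no cohomology in odd degrees, and has Todd genus $1$.

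The fan of $M_H$ has ray generators $(v_i,0)$, $(0,1)$ and $(-H,-1)$ in $N\oplus\Z$. Let $\widetilde x_i$ be the class of the divisor corresponding to $(v_i,0)$, and let $u$ be the class of a fiber of \eqref{eq:bundle}. Then $\widetilde x_i$ restricts to $x_i$ on the fiber, and $H^*(M_H)$ is generated by $u$ and the $\widetilde x_i$ with relations
\begin{equation}\label{eq:relations}
u^2=0,\qquad \widetilde x_I=0\quad(I\notin K),\qquad \sum_i\langle\xi,v_i\rangle\widetilde x_i=\langle\xi,H\rangle u\quad(\xi\in N^*).
\end{equation}
As a smooth bundle, $M_H$ is the union of $D_+\times M$ and $D_-\times M$, where $D_\pm$ are discs and $(z,p)\in\partial D_+\times M$ is identified with $(z,\Lambda_H(z)p)\in\partial D_-\times M$. The other orientation convention replaces $\Lambda_H$ by its inverse, which affects none of our statements.

A \emph{trivialization} of $H^*(M_H)$ is an isomorphism
\[
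\varphi\colon H^*(M_H)\to H^*(\C P^1\times M)
\]
of graded $H^*(\C P^1)$-algebras that induces the identity of $H^*(M)$ modulo $u$. Any isomorphism of graded $H^*(\C P^1)$-algebras becomes a trivialization after composition with an automorphism coming from $H^*(M)$.

\begin{theo}[{\cite[Theorem 1.14]{McD}}]\label{theo:McD}
An element $H\in N$ is mass linear if and only if $H^*(M_H)$ has a trivialization.
\end{theo}

\begin{theo}[{\cite[Theorems 1.3, 1.4 and Section 1]{MT1}}]\label{theo:low}
Suppose that $n\leq3$ and that $M$ is not a $\C P^2$-bundle over $\C P^1$. Then every mass linear $H\in N$ is inessential. In particular $\Lambda_H$ has finite order in $\pi_1\Diff(M)$.
\end{theo}

We next recall three general results. We write $\hAut(X)$ for the space of homotopy self-equivalences of $X$, based at the identity.

\begin{theo}[{\cite[Chapter II]{HMR}}]\label{theo:HMR}
Let $W$ be a finite connected complex, let $X$ be simply connected, and let $X\to X_\Q$ be a rationalization. The induced map from a component of $\Map(W,X)$ to the corresponding component of $\Map(W,X_\Q)$ is a rationalization of nilpotent spaces. In particular its kernel on each homotopy group consists of elements of finite order.
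\end{theo}

For a closed manifold $X$, let $\Gamma(X)$ be the group of isotopy classes of diffeomorphisms of $[0,1]\times X$ that are the identity near the boundary. Let $C(X)$ be the group of \emph{concordances}, that is, diffeomorphisms of $[0,1]\times X$ that are the identity near $\{0\}\times X$. Restriction to $\{1\}\times X$ is a fibration $\rho\colon C(X)\to\Diff(X)$, and it gives an exact sequence
\begin{equation}\label{eq:conc}
\pi_1C(X)\xrightarrow{\ \rho_*\ }\pi_1\Diff(X)\xrightarrow{\ \delta\ }\Gamma(X).
\end{equation}
Here $\delta$ sends a loop $\lambda$, made constant near its ends, to the class of $(t,p)\mapsto(t,\lambda(t)p)$.

If $X$ is simply connected and $\dim X\geq5$, Cerf's theorem \cite{Cerf} identifies $\Gamma(X)$ with the fundamental group of the block diffeomorphism group of $X$. Since the odd-dimensional surgery groups of the trivial group vanish, surgery theory then takes the following form.

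\begin{theo}[{\cite[Chapters 10 and 17A]{Wall}, \cite{BLR}}]\label{theo:surgery}
Let $X$ be closed and simply connected, of even dimension at least $6$. Let $\mathcal S$ be the smooth structure set of $D^2\times X$ relative to the boundary.
\begin{enumerate}
\item $\mathcal S$ is a group, and the normal invariant $\nu\colon\mathcal S\to[S^2\wedge X_+,G/O]$ is an injective homomorphism.
\item Restriction to the boundary defines a homomorphism $\partial\colon\mathcal S\to\Gamma(X)$. Suppose that a loop $\lambda$ in $\Diff(X)$ extends to a map $D^2\to\hAut(X)$, $z\mapsto h_z$. Then $(z,p)\mapsto(z,h_z(p))$ represents an element $s\in\mathcal S$ with $\partial s=\delta(\lambda)^{\pm1}$.
\end{enumerate}
\end{theo}

Finally, let $A(X)$ be Waldhausen's algebraic $K$-theory space, let $\Wh(X)$ be the smooth Whitehead space, and let $LX$ be the free loop space.

\begin{theo}\label{theo:Ktheory}
Let $X$ be a closed simply connected manifold with a base point $*$. The following maps are natural for diffeomorphisms fixing $*$.
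\begin{enumerate}
\item \textup{(\cite{Igusa})} The stabilization map from $C(X)$ to $\mathcal C(X)=\operatorname{colim}_j C([0,1]^j\times X)$ is $k$-connected if $\dim X\geq\max(2k+7,3k+4)$.
\item \textup{(\cite[Introduction]{WJR})} There is an equivalence $\mathcal C(X)\simeq\Omega^2\Wh(X)$, and a map $A(X)\to\Wh(X)$ that is surjective on homotopy groups.
\item \textup{(\cite{Bur}, \cite{Goo1}, \cite{Goo2})} There is an isomorphism
\[
\pi_kA(X)\otimes\Q\cong\bigl(\pi_kA(*)\otimes\Q\bigr)\oplus H^{S^1}_{k-1}(LX,*).
\]
\end{enumerate}
\end{theo}

\section{Toric manifold bundles and algebra isomorphisms}\label{sec:alg}
Throughout this section $\varphi$ is a trivialization of $H^*(M_H)$. Since it is the identity modulo $u$, there are rational numbers $\gamma_1,\dots,\gamma_m$ with
\begin{equation}\label{eq:shift}
\varphi(\widetilde x_i)=x_i+\gamma_iu .
\end{equation}

\begin{lemm}\label{lemm:gamma}
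We have $H=\sum_i\gamma_iv_i$, and $\sum_{i\in I}\gamma_i\,x_{I\setminus\{i\}}=0$ for every $I\notin K$.
\end{lemm}
\begin{proof}
Apply $\varphi$ to the last two families of relations in \eqref{eq:relations} and compare the coefficients of $u$.
\end{proof}

\begin{prop}\label{prop:Pontrjagin}
Every trivialization maps the rational Pontrjagin classes of $M_H$ to those of $\C P^1\times M$.
\end{prop}
\begin{proof}
Put $X=M_H$ and $Y=\C P^1\times M$. We first show that $\varphi(\td X)=\td Y$. For $I\in K$ set
\[
e_I=\prod_{i\in I}(1-e^{-x_i}),\qquad \widetilde e_I=\prod_{i\in I}(1-e^{-\widetilde x_i}).
\]
By the Leray--Hirsch theorem, the classes $\widetilde x_I$ and $u\widetilde x_I$ with $I\in K$ span $H^*(X)$. They are the lowest degree terms of $\widetilde e_I$ and $u\widetilde e_I$, so the latter classes span $H^*(X)$ as well.

The classes $e_I$ and $\widetilde e_I$ are the Chern characters of the structure sheaves of invariant submanifolds of $M$ and $X$. These submanifolds are projective toric manifolds, so they have Todd genus $1$. The Hirzebruch--Riemann--Roch theorem and the triviality of the normal bundle of a fiber give
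\begin{equation}\label{eq:X}
\int_X\widetilde e_I\td X=1,\qquad \int_Xu\,\widetilde e_I\td X=\int_Me_I\td M=1 .
\end{equation}
In the same way,
\begin{equation}\label{eq:Y}
\int_Ye_I\td Y=\int_Yu\,e_I\td Y=1\qquad(I\in K).
\end{equation}
From \eqref{eq:shift} and $u^2=0$ we get $\varphi(1-e^{-\widetilde x_i})=(1-e^{-x_i})+\gamma_iu\,e^{-x_i}$. Hence
\[
\varphi(\widetilde e_I)=e_I+u\sum_{i\in I}\gamma_i\,(e_{I\setminus\{i\}}-e_I),\qquad \varphi(u\,\widetilde e_I)=u\,e_I .
\]
Subsets of $I$ belong to $K$, so \eqref{eq:Y} shows that each term of the sum contributes $\gamma_i(1-1)=0$ to the integral against $\td Y$. Comparing with \eqref{eq:X}, we obtain
\[
\int_Y\varphi(a)\td Y=\int_Xa\td X\qquad\text{for all }a\in H^*(X).
\]
If $I\in K$ has $n$ elements, then $\varphi$ sends the point class $u\widetilde x_I$ to the point class $ux_I$. Thus $\varphi$ preserves integrals, and the right-hand side equals $\int_Y\varphi(a)\varphi(\td X)$. Poincar\'e duality yields $\varphi(\td X)=\td Y$.

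The degree two part of this equality says that $\varphi$ preserves $c_1$. As $\td=e^{c_1/2}\widehat A$, it also preserves the total $\widehat A$-class. The coefficient of $p_k$ in $\widehat A_k$ is a nonzero multiple of a nonzero Bernoulli number. By induction on $k$, the map $\varphi$ therefore preserves every $p_k$.
\end{proof}

\section{Realizing algebra isomorphisms up to pseudo-isotopy}\label{sec:realizing}
We begin in the homotopy category.

\begin{lemm}\label{lemm:homotopy}
An element $H\in N$ is mass linear if and only if $\Lambda_H$ has finite order in $\pi_1\hAut(M)$.
\end{lemm}
\begin{proof}
Suppose that $\Lambda_{kH}$ contracts in $\hAut(M)$ for some $k\geq1$. Then $M_{kH}$ is fiber homotopy trivial, so its cohomology has a trivialization. By Theorem \ref{theo:McD}, $kH$ is mass linear, and hence so is $H$.

Conversely, let $H$ be mass linear and let $\varphi$ be a trivialization. Both $M$ and $M_H$ are simply connected compact K\"ahler manifolds, so they are formal over $\Q$ \cite{DGMS}, \cite{Sul}. Consequently the homomorphism
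\[
H^*(M)\to H^*(M_H),\qquad a\mapsto\varphi^{-1}(1\times a),
\]
lifts to the minimal models and is induced by a map $r\colon M_H\to M_\Q$.

Restricting $r$ to $D_\pm\times M$ gives maps $r_\pm\colon D_\pm\to\Map(M,M_\Q)$ with
\[
r_+(z)=r_-(z)\circ\Lambda_H(z)\qquad(z\in S^1).
\]
The map $\ell=r_-(1)$ is the restriction of $r$ to a fiber. It induces an isomorphism in rational cohomology, so it is a rationalization of $M$. The loops $r_\pm|_{S^1}$ are both null-homotopic, and therefore so is $z\mapsto\ell\circ\Lambda_H(z)$. Now apply Theorem \ref{theo:HMR}.
\end{proof}

\begin{prop}\label{prop:block}
If $n\geq3$ and $H$ is mass linear, then $\delta(\Lambda_H)$ has finite order in $\Gamma(M)$.
\end{prop}
\begin{proof}
By Lemma \ref{lemm:homotopy} we may replace $H$ by a positive multiple and assume that $\Lambda_H$ extends to a map $D^2\to\hAut(M)$, $z\mapsto h_z$. Let $s\in\mathcal S$ be the element given by Theorem \ref{theo:surgery}(2). By that theorem it is enough to show that $\nu(s)$ has finite order.

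Define $h\colon M_H\to\C P^1\times M$ by $(z,p)\mapsto(z,h_z(p))$ over $D_+$ and by the identity over $D_-$. This is a fiber homotopy equivalence which is the identity on a fiber. Hence $(h^*)^{-1}$ is a trivialization. By Proposition \ref{prop:Pontrjagin}, the virtual real bundle
\[
\zeta=(h^{-1})^*TM_H-T(\C P^1\times M)
\]
has zero Pontrjagin character.

Let $q\colon\C P^1\times M\to S^2\wedge M_+$ be the map that collapses $D_-\times M$. The normal invariant of $h$ is $q^*\nu(s)$. Thus, if $\eta\in\widetilde{KO}(S^2\wedge M_+)$ is the image of $\nu(s)$ under $G/O\to BO$, then $q^*\eta=\pm\zeta$. Since $q^*$ is injective in cohomology, $\eta$ has zero Pontrjagin character and so has finite order. The homotopy groups of $G$ are finite, so the kernel of
\[
[S^2\wedge M_+,G/O]\to\widetilde{KO}(S^2\wedge M_+)
\]
is finite. It follows that $\nu(s)$ has finite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:pseudo}]
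Let $H$ be mass linear. By Proposition \ref{prop:block} for $n\geq3$, and by Theorem \ref{theo:low} for $n\leq2$, there is $k\geq1$ with $\delta(\Lambda_{kH})=1$. The clutching diffeomorphism of $S^1\times M$ is then isotopic to the identity, so it extends over $D^2\times M$. Such an extension on $D_+\times M$, together with the identity on $D_-\times M$, gives a diffeomorphism $M_{kH}\to\C P^1\times M$.

Conversely, an extension over $D^2\times M$ followed by the projection to $M$ contracts $\Lambda_{kH}$ in $\hAut(M)$. Then $H$ is mass linear by Lemma \ref{lemm:homotopy}.
\end{proof}

\section{Concordances and complex conjugation}\label{sec:conj}
By Proposition \ref{prop:block} and \eqref{eq:conc}, a multiple of a mass linear loop comes from $\pi_1C(M)$. This group need not be finite, so a further argument is needed. It rests on the following symmetry.

\begin{lemm}\label{lemm:involution}
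Let $X$ be a closed simply connected manifold with $\dim X\geq11$ and $H^3(X)=0$. Let $\iota$ be a diffeomorphism of $X$ that has a fixed point and acts as $-1$ on $H^2(X)$. Then conjugation by $\mathrm{id}\times\iota$ induces the identity of $\pi_1C(X)\otimes\Q$.
\end{lemm}
\begin{proof}
Take a fixed point of $\iota$ as base point. By Theorem \ref{theo:Ktheory}(1) with $k=2$, we have $\pi_1C(X)\cong\pi_1\mathcal C(X)$. By part (2) this group is naturally a quotient of $\pi_3A(X)$. By part (3) it suffices to show that $\iota$ acts trivially on $H_2^{S^1}(LX,*)$. The last group is a quotient of $H_2^{S^1}(LX)$, so it is enough to show that $\iota$ acts trivially on $H^2_{S^1}(LX)$.

Let $(\Lambda V,d)$ be the minimal model of $X$. Then $V^1=0$ and $dV^2=0$. The map $d\colon V^3\to\operatorname{Sym}^2V^2$ is injective because $H^3(X)=0$. Let $\overline V$ be a copy of $V$ with degrees lowered by one, and let $\sigma$ be the derivation with $\sigma v=\overline v$ and $\sigma\overline v=0$. By \cite{VB}, the algebra $H^*_{S^1}(LX)$ is the cohomology of $\Lambda V\otimes\Lambda\overline V\otimes\Q[t]$, where $t$ is the generator of $H^2(BS^1)$ and
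\[
Dt=0,\qquad Dv=dv+t\,\overline v,\qquad D\overline v=-\sigma(dv).
\]
The degree one part of this complex is $\overline{V^2}$, and it consists of cocycles. The degree two part is
\[
\Q t\ \oplus\ \Lambda^2\overline{V^2}\ \oplus\ V^2\ \oplus\ \overline{V^3}.
\]
For $v\in V^2$ and $w\in V^3$ we have $D(v+\overline w)=t\,\overline v-\sigma(dw)$. The two terms lie in the independent summands $t\,\overline{V^2}$ and $V^2\otimes\overline{V^2}$, and $\sigma$ is injective on $\operatorname{Sym}^2V^2$. So $D(v+\overline w)=0$ only for $v=w=0$. We conclude that
\[
H^2_{S^1}(LX)=\Q t\oplus\Lambda^2H^1_{S^1}(LX),
\]
where the second summand is embedded by the cup product.

The circle action on $LX$ has a fixed point. Hence the fundamental group of its Borel construction is $\pi_1(LX)\cong\pi_2(X)\cong H_2(X;\Z)$, and $\iota$ acts as $-1$ on $H^1_{S^1}(LX)$. It therefore fixes all products of two classes of degree one. It also fixes $t$.
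\end{proof}

\begin{prop}\label{prop:high}
If $n\geq6$ and $H$ is mass linear, then $\Lambda_H$ has finite order in $\pi_1\Diff(M)$.
\end{prop}
\begin{proof}
We write the abelian groups $\pi_1\Diff(M)$ and $\pi_1C(M)$ additively. By Proposition \ref{prop:block} and \eqref{eq:conc}, there are $k\geq1$ and $\beta\in\pi_1C(M)$ with $k[\Lambda_H]=\rho_*\beta$.

Let $\iota$ be complex conjugation on the toric variety $M$. It fixes the $T$-fixed points and satisfies $\iota(g\cdot p)=g^{-1}\cdot\iota(p)$ for $g\in T$. It preserves each invariant divisor and reverses the orientation of its normal bundle, so $\iota^*x_i=-x_i$. Since $\dim M=2n\geq12$, Lemma \ref{lemm:involution} applies. Thus $\beta-\iota_*\beta$ has finite order, where $\iota_*$ denotes the effect of conjugation.

On the other hand, $\rho$ commutes with conjugation and $\iota\Lambda_H\iota^{-1}=\Lambda_{-H}$. Hence
\[
\rho_*(\beta-\iota_*\beta)=k[\Lambda_H]-k[\Lambda_{-H}]=2k[\Lambda_H],
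\]
and this element has finite order.
\end{proof}

\section{Generalized Bott manifolds}\label{sec:Bott}
A \emph{generalized Bott manifold} is the top $M=B_h$ of a tower
\[
B_h\to B_{h-1}\to\dots\to B_0=\{\text{a point}\},\qquad B_j=P(E_j),
\]
in which $E_j=\bigoplus_{i\in P_j}L_i$ is a sum of $r_j\geq2$ line bundles over $B_{j-1}$. We index these so that $P_1,\dots,P_h$ partition $\{1,\dots,m\}$. They are the minimal sets not belonging to $K$.

Let $y_j$ be the first Chern class of the dual tautological bundle of $B_j$, and put $a_i=c_1(L_i)$. Then $x_i=y_j+a_i$ for $i\in P_j$. The manifold $M$ is the quotient of $\prod_j(\C^{P_j}\setminus\{0\})$ by $(\C^*)^h$, where the $i$-th coordinate has weight $x_i$ written in the basis $y_1,\dots,y_h$. The circle generated by $v_i$ rotates the $i$-th coordinate.

In this setting the loop can be contracted through automorphisms of decomposable vector bundles, which is closer to the argument of \cite{Ish}.

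\begin{lemm}\label{lemm:gauge}
Let $H$ be mass linear, and suppose that the numbers $\gamma_i$ in \eqref{eq:shift} are integers. For each $j$, the loop $g_j(z)=\bigoplus_{i\in P_j}z^{\gamma_i}$ has finite order in the fundamental group of the unitary gauge group $\mathcal G_j$ of $E_j$.
\end{lemm}
\begin{proof}
Lemma \ref{lemm:gamma} with $I=P_j$ gives
\[
\sum_{i\in P_j}\gamma_i\prod_{l\in P_j\setminus\{i\}}(y_j+a_l)=0 .
\]
The left-hand side has degree less than $r_j$ in $y_j$. The classes $1,y_j,\dots,y_j^{r_j-1}$ are linearly independent over $H^*(B_{j-1})$, so all its coefficients vanish. Equivalently,
\[
\prod_{i\in P_j}(1+a_i\pm\gamma_iu)=\prod_{i\in P_j}(1+a_i)\quad\text{in }H^*(\C P^1\times B_{j-1}).
\]
Thus the vector bundle over $\C P^1\times B_{j-1}$ clutched by $g_j$ has the same Chern classes as the pull-back of $E_j$.

By \cite[Proposition 2.4]{AB}, $\pi_1\mathcal G_j$ is the second homotopy group of the component of $E_j$ in $\Map(B_{j-1},BU(r_j))$. The Chern classes identify $BU(r_j)_\Q$ with $\prod_{k=1}^{r_j}K(\Q,2k)$. So Theorem \ref{theo:HMR} gives
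\[
\pi_1\mathcal G_j\otimes\Q\cong\bigoplus_{k=1}^{r_j}H^{2k-2}(B_{j-1}),
\]
where a loop is sent to the coefficients of $u$ in the Chern classes of its clutched bundle. These coefficients vanish for $g_j$.
\end{proof}

To pass from the gauge group to the Hamiltonian group we use the standard method of coupling forms; see \cite[Chapter 1]{GLS}.

\begin{proof}[Proof of Theorem \ref{theo:Bott}]
The mass linear elements form a subgroup of $N$. It suffices to treat a nonzero multiple of each of finitely many generators. The finitely many smallness conditions below can be imposed together, so we consider a single $H$. After passing to a multiple we may assume that all $\gamma_i$ are integers and, by Lemma \ref{lemm:gauge}, that each $g_j$ contracts in $\mathcal G_j$. Fix smooth contractions $D^2\to\mathcal G_j$, $z\mapsto g_{j,z}$. By Lemma \ref{lemm:gamma},
\[
\Lambda_H=\Lambda_{H_1}\cdots\Lambda_{H_h},\qquad H_j=\sum_{i\in P_j}\gamma_iv_i .
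\]

We choose numbers $\tau_1\geq\tau_2\geq\dots\geq\tau_h>0$ one after another. Each $\tau_j$ is taken so small that $\sum_{l\leq j}\tau_ly_l$ is a K\"ahler class on $B_j$ and that one further condition, stated below, holds. Let $\omega$ be a toric K\"ahler form on $M$ in the class $\sum_l\tau_ly_l$. We shall contract each $\Lambda_{H_j}$ in $\Ham(M,\omega)$.

Fix $j$, put $B=B_{j-1}$, and let $\omega_B$ be a toric K\"ahler form on $B$ in the class $\sum_{l<j}\tau_ly_l$. The fiber $F$ of $M\to B$ is the symplectic quotient of $\C^{P_j}\times\dots\times\C^{P_h}$ by $(S^1)^{h-j+1}$ at the level $(\tau_j,\dots,\tau_h)$. Denote its symplectic form by $\omega_F$. This torus acts on $\C^{P_j}$ by scalars, so the group
\[
G_j=U(r_j)\times(S^1)^{P_{j+1}\cup\dots\cup P_h}
\]
acts on $F$. Its moment map $\mu$ is induced by the standard quadratic one. The equations of the level set are triangular, and solving them from the top stage downward gives $|\mu|\leq c\,\tau_j$, with a constant $c$ depending only on the tower.

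We have $M=Q\times_{G_j}F$, where $Q\to B$ is the fiber product of the unitary frame bundle of $E_j$ with circle bundles. The gauge group $\mathcal G_j$ acts on $Q$, and hence on $M$. Under this action $g_j$ becomes $\Lambda_{H_j}$.

Each connection $\theta$ on $Q$, with curvature $R_\theta$, determines a closed two-form
\[
\Omega_\theta=\omega_B+\omega_F+d\langle\mu,\theta\rangle
\]
on $M$ in the class $\sum_l\tau_ly_l$. It is symplectic provided that $\omega_B+\langle\mu(f),R_\theta\rangle$ is nondegenerate for all $f\in F$. Fix, independently of the $\tau_l$, a connection $\theta_0$ that is a sum of torus-invariant connections on line bundles. Consider the compact family
\[
\theta_{z,s}=(1-s)\,\theta_0+s\,g_{j,z}^*\theta_0\qquad(z\in D^2,\ s\in[0,1]).
\]
Their curvatures are uniformly bounded. Our further condition on $\tau_j$ is that $c\,\tau_j$ be small enough for all the forms $\Omega_{\theta_{z,s}}$ to be symplectic. This condition depends only on $\tau_1,\dots,\tau_{j-1}$, so it can be met.

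The $s$-derivative of $\Omega_{\theta_{z,s}}$ has the primitive $\langle\mu,g_{j,z}^*\theta_0-\theta_0\rangle$. This vanishes for $z\in S^1$, because $g_j(z)$ preserves $\theta_0$. Moser's argument therefore gives a smooth family of diffeomorphisms $\phi_z$, $z\in D^2$, with
\[
\phi_z^*\,g_{j,z}^*\,\Omega_{\theta_0}=\Omega_{\theta_0},\qquad \phi_z=\mathrm{id}\quad\text{for }z\in S^1 .
\]
So $z\mapsto g_{j,z}\circ\phi_z$ contracts $\Lambda_{H_j}$ in the identity component of the symplectomorphism group of $\Omega_{\theta_0}$. As $M$ is simply connected, this component is $\Ham(M,\Omega_{\theta_0})$.

Finally, $\Omega_{\theta_0}$ and $\omega$ are $T$-invariant and cohomologous. Along an invariant two-sphere, the moment map changes by the area of the sphere times its isotropy weight. Hence the two moment polytopes are translates of each other. By Delzant's theorem \cite{Del} the two forms are $T$-equivariantly symplectomorphic, and so $\Lambda_{H_j}$ contracts in $\Ham(M,\omega)$.
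\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Statements (1) and (2) are equivalent by Theorem \ref{theo:McD}, and (3) implies (1) by Lemma \ref{lemm:homotopy}. Assume (1). For $n\geq6$, statement (3) is Proposition \ref{prop:high}. For $n\leq3$ it follows from Theorem \ref{theo:low}, unless $M$ is a $\C P^2$-bundle over $\C P^1$. In that case $M$ is a generalized Bott manifold and Theorem \ref{theo:Bott} applies.
\end{proof}

\begin{rema}
The dimensions $n=4,5$ are excluded only because of the stable range in Theorem \ref{theo:Ktheory}(1). In those dimensions Theorem \ref{theo:main} still holds for generalized Bott manifolds, by Theorem \ref{theo:Bott}. For $n\neq4,5$, a counterexample to Question \ref{ques} would have to give an element of infinite order in the kernel of $\pi_1\Ham(M,\omega)\to\pi_1\Diff(M)$.
\end{rema}

\end{document}
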